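\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\hp}{\hat\partial}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf DYNAMO-OPTICALLY ACTIVE MEDIA:\\
UNIQUENESS OF THE ELECTROMAGNETIC ENERGY FLUX\\
AND THE MINKOWSKI-ABRAHAM CONTROVERSY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using only the energy balance equation, imposed for all motions of the medium,
we find how far the symmetric stress-energy tensor of the electromagnetic field
is ambiguous. The Lagrangian may be nonlinear and of any derivative order. The
competing tensors are arbitrary local expressions, which need not come from a
variation procedure. We prove that the whole tensor is unique precisely on
stationary flows. For given energy density and pressure tensor, the energy flux
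is unique precisely on the flows that locally admit an acceleration potential
on a dense open set; all irrotational, geodesic and barotropic flows are of
this type. Among fluxes with at most three derivatives, uniqueness holds on
every flow, and the number three cannot be increased. The unique answer is
always that of the aether paradigm. This settles the choice between the tetrad
and aether fluxes, and removes, in the stated cases, the freedom of adding a
curl to the Poynting vector. Three examples illustrate the results.
\end{abstract}

\section{Introduction}

In 1908 and 1909 Minkowski \cite{Minkowski} and Abraham \cite{Abraham} proposed
different stress-energy tensors for the electromagnetic field in matter, and
the choice between them has been debated ever since (see the reviews
\cite{Brevik,Pfeifer}). A still older ambiguity accompanies this controversy.
In a medium at rest Poynting's theorem involves only the divergence of the
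energy flux, so that any curl can be added to the flux (see, e.g.,
\cite{Feynman}).

Balakin and Alpin \cite{BA} studied the problem for dynamo-optically active
media, whose response depends on the derivatives of the velocity four-vector.
They compared two rules for varying this four-vector with the metric, the {\it
tetrad paradigm} and the {\it aether paradigm}. The two rules give the same
energy density and pressure tensor, but different energy fluxes. Two questions
remain. Which flux is correct? How many other candidates exist, if one does not
insist on a variation procedure at all? Three lines of earlier work bear on
these questions.

The first line is variational. Dereli, Gratus and Tucker \cite{DGT} obtained
the Abraham tensor and the symmetrized Minkowski tensor from different
assumptions about the metric dependence of the constitutive tensor. Gratus,
Obukhov and Tucker \cite{GOT} derived the Noether identities for systems with
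background fields, and Balakin and Lemos \cite{BL} calculated the aether tensor
for a large family of dynamo-optical couplings. These works construct tensors
and their balance equations, but do not determine all local solutions of those
equations.

The second line is axiomatic. Kerrighan \cite{Kerrighan} and Navarro and Sancho
\cite{NS} characterized the vacuum tensor. They use all four components of the
balance law, together with restrictions on the derivative order or on the
scaling of the tensor. In a medium three of these components describe the
ponderomotive force, which is itself the subject of the dispute. Arminjon
\cite{Arminjon} proved uniqueness for energy currents polynomial in the
undifferentiated fields, a class that excludes curls from the outset. Recently
Schulte Westhoff \cite{SW} argued for the vacuum-form tensor by comparing force
and work on bound charges; we return to this proposal in Section 5.

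The third line comes from the theory of thermal transport. Following Luttinger
\cite{Luttinger}, one restricts the energy current by its behavior in a static
gravitational potential \cite{QNS}, or defines it as the response to a
geometric background \cite{GA}. The static condition still leaves a curl
undetermined.

The goal of this work is to answer both questions with one scalar equation,
namely Poynting's theorem for an arbitrarily moving medium. We show that it
determines all ten components of the tensor on stationary flows (Statement 1).
Together with the energy density and pressure tensor common to both paradigms,
it determines the flux on all flows with an acceleration potential (Statement
2). For linear media in irrotational motion it is enough to consider
source-free fields (Statement 3). These results do not restrict the number of
derivatives in the competing expressions. If this number is at most three, the
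flux is unique on every flow (Statement 4). Finally, the conditions in
Statements 1, 2 and 4 are sharp (Statement 5). The idea that a background
symmetry produces integral constraints on perturbations is borrowed from the
theory of linearization stability \cite{Moncrief}.

Section 2 introduces the variables and the balance equation. Section 3 contains
the five statements with their proofs. In Section 4 we calculate the flux
explicitly and consider three examples. Section 5 is devoted to discussion.

\section{Basic formalism}

\subsection{Action functional and local expressions}

The signature is $(+,-,-,-)$, we put $c=1$, and the factor $4\pi$ is absorbed
into the current. All fields are smooth and all considerations are local. The
fields are the metric $g_{ik}$, the unit time-like velocity $U^i$ of the medium,
the Maxwell tensor $F=dA$, and a set $\psi$ of scalars or pseudoscalars, such as
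the axion field or the permittivities. We write $D=U^k\nabla_k$ and
$\Delta^i_k=\delta^i_k-U^iU_k$.

By a {\it local expression} we mean a tensor that is a smooth function of
$g_{ik}$, $U^i$, $F_{ik}$, $\psi$ and finitely many of their derivatives, and
has the same form in all coordinate systems of a given orientation. It {\it
contains at most $n$ derivatives} if it is a polynomial in the derivatives of
these fields, with at most $n$ differentiations in each monomial and with
coefficients depending smoothly on the undifferentiated fields.

The electromagnetic action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,L ,
\end{equation}
where $L$ is any local scalar that vanishes for $F\equiv0$. In vacuum
$L=\frac14F_{ik}F^{ik}$. The linear media of \cite{BA} have
$L=\frac14C^{ikmn}F_{ik}F_{mn}$. We put
\begin{equation}
J^i=-\frac{1}{\sqrt{-g}}\frac{\delta S}{\delta A_i},\qquad
\Phi=\frac{1}{\sqrt{-g}}\frac{\delta S}{\delta\psi}.
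\label{J}
\end{equation}
The first relation is the Maxwell equation with the free current $J^i$. Every
potential $A_i$ solves it for a suitable conserved current.

\subsection{Comoving variables}

In coordinates $(t,x^b)$ with $x^b$ constant along the flow lines we have the
standard decomposition
\begin{equation}
g=u\otimes u-h_{bc}\,dx^b dx^c,\qquad
u\equiv U_idx^i=N(dt+\theta_b\,dx^b),\qquad U=N^{-1}\partial_t ,
\label{metric}
\end{equation}
with $\sqrt{-g}=N\sqrt h$. By a choice of $t$ one can make $N$ equal to any
prescribed positive function. The indices $b,c,d$ take three values and are
moved by the positive metric $h_{bc}$. A dot denotes $\partial_t$, and
$e^{bcd}$, $e_{bcd}$ are the permutation symbols.

A vector orthogonal to $U^i$ is fixed by its components $V^b$. We denote it by
$\vv V$, use the ordinary scalar and vector products, and identify it with the
one-form $V_b\,dx^b$. We also put
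$\star\vv V=\frac12\sqrt h\,e_{bcd}V^b dx^c\wedge dx^d$. With
$\hp_b=\partial_b-\theta_b\partial_t$ we define
\begin{gather}
(\grad f)_b=\hp_bf,\qquad
\dv\vv V=\frac{\hp_b(\sqrt h\,V^b)}{\sqrt h},\nonumber\\
(\curl\vv V)^b=\frac{e^{bcd}\hp_cV_d}{\sqrt h},\qquad
\mathring V^b=\frac{\partial_t(\sqrt h\,V^b)}{N\sqrt h}.
\end{gather}
These operations are covariant. The first three are projected derivatives, and
$\mathring{\vv V}$ is the projected Lie derivative of $\vv V$ along $U$ plus
$\Theta\vv V$, where $\Theta=\nabla_kU^k$. Direct calculation gives
\begin{equation}
df=u\,Df+\grad f,\quad
d\vv V=N^{-1}u\wedge\dot V_b\,dx^b+\star\curl\vv V,\quad
\nabla_kV^k=\dv\vv V+\vv a\cdot\vv V ,
\label{d}
\end{equation}
where $a^i=DU^i$ is the acceleration. The electric field, magnetic induction
and vorticity appear in the decompositions
\begin{equation}
F=u\wedge\vv E-\star\vv B,\qquad du=-u\wedge\vv a-2\star\vv\omega .
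\label{F}
\end{equation}
The kinematic quantities are
\begin{equation}
\vv a=\grad\ln N-\dot{\vv\theta},\qquad
\vv\omega=-\frac N2\curl\vv\theta,\qquad
K_{bc}=\frac{\dot h_{bc}}{2N}.
\label{kin}
\end{equation}
The rate of strain $K_{bc}$ combines the shear and the expansion. The field
$\vv E$ can be prescribed arbitrarily, by taking $A_0=0$ and $\dot A_b=NE_b$.

Two classes of flows are important below. A flow has an {\it acceleration
potential} if
\begin{equation}
\vv a=\grad\ln\chi
\label{pot}
\end{equation}
for some function $\chi>0$. By (\ref{kin}) this means that
$\dot{\vv\theta}=0$ when $N=\chi$. The class contains all irrotational flows
(one can choose $\vv\theta=0$) and all geodesic flows ($\chi=1$). It also
contains the flows of barotropic perfect fluids, for which the Euler equation
reads $\vv a=-\grad p/(\rho+p)$.

A flow is {\it stationary} if $\chi U$ is a Killing vector for some $\chi>0$,
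i.e., if $N$, $\theta_b$, $h_{bc}$ can be made independent of $t$. By (\ref{d})
and (\ref{kin}) this is locally equivalent to $K=0$ and $d\vv a=0$. Media at
rest and uniformly rotating media are examples. The fields $F$ and $\psi$ are
never assumed to be stationary.

\subsection{The aether and tetrad paradigms}

We decompose a symmetric tensor into the energy density, flux and pressure:
\begin{equation}
T^{ik}=WU^iU^k+U^iQ^k+Q^iU^k+P^{ik},\qquad Q^kU_k=0,\quad P^{ik}U_k=0 .
\end{equation}
The effective tensor is defined by
$\delta S=\frac12\int d^4x\sqrt{-g}\,T^{ik}\delta g_{ik}$.

In the aether paradigm the flow lines are kept fixed, so that
$\delta U^i=-\frac12U^iU^mU^n\delta g_{mn}$. This rescaling reproduces the
Lagrange multiplier term of \cite{BA}. In comoving variables
\begin{equation}
\delta S=\int d^4x\sqrt{-g}\left[W\frac{\delta N}{N}+NQ^b\delta\theta_b
-\frac12P^{bc}\delta h_{bc}\right].
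\label{dS}
\end{equation}
From now on $T^{ik}$, $W$, $\vv Q$, $P^{bc}$ refer to this {\it aether tensor}.

The tetrad rule is $\delta U^i=-\frac12g^{im}U^n\delta g_{mn}$. It differs from
the aether rule by $-\frac12\Delta^{im}U^n\delta g_{mn}$. Hence it gives the
same $W$ and $P^{bc}$, and the flux
\begin{equation}
\vv Q_{\rm (tetrad)}=\vv Q-\frac12\vv f,\qquad
f^i=\frac{\Delta^{ik}}{\sqrt{-g}}\frac{\delta S}{\delta U^k}.
\label{tetrad}
\end{equation}
This is the main result of \cite{BA}.

\subsection{Energy balance equation and admissible tensors}

For any symmetric tensor and any function $\chi$ the Leibniz rule gives
\begin{equation}
\nabla_k(\chi U_iT^{ik})=\chi\,U_i\nabla_kT^{ik}
+WD\chi+\vv Q\cdot(\grad\chi-\chi\vv a)-\chi P^{bc}K_{bc}.
\label{key}
\end{equation}
The last three terms add up to $\frac12T^{ik}\pounds_{\chi U}g_{ik}$.

Let $\chi$ have compact support. The diffeomorphism generated by $\chi U$
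preserves the flow lines and the action. It changes $\psi$ by $\chi D\psi$, and
$A$ by $\chi\vv E$ plus a gradient. Therefore
\[
\int d^4x\sqrt{-g}\left[\tfrac12T^{ik}\pounds_{\chi U}g_{ik}
-\chi\,\vv J\cdot\vv E+\chi\,\Phi D\psi\right]=0 .
\]
Using (\ref{key}), we obtain the Noether identity (cf.\ \cite{GOT})
\begin{equation}
U_i\nabla_kT^{ik}\equiv DW+\Theta W+\dv\vv Q+2\vv a\cdot\vv Q+P^{bc}K_{bc}
=-\vv J\cdot\vv E+\Phi D\psi .
\label{balance}
\end{equation}
This is Poynting's theorem for a moving medium. Its right-hand side consists of
the work done on the free current and the work of changing the material
scalars. It makes no assertion about the spatial force.

We call a symmetric local expression an {\it admissible tensor} if it vanishes
for $F\equiv0$ and satisfies (\ref{balance}) for all $g$, $U$, $A$, $\psi$. The
aether tensor is admissible. Any other admissible tensor is $T^{ik}+\tau^{ik}$,
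where the local expression $\tau^{ik}$ vanishes for $F\equiv0$ and obeys
\begin{equation}
U_i\nabla_k\tau^{ik}=0 .
\label{hom}
\end{equation}
We denote its components by $w$, $\vv q$, $p^{bc}$. If $w=0$ and $p^{bc}=0$, we
call $\vv Q+\vv q$ an {\it admissible flux}. In this case (\ref{hom}) becomes
\begin{equation}
\dv\vv q+2\vv a\cdot\vv q=0 .
\label{homq}
\end{equation}

\section{Uniqueness of the stress-energy tensor and of the energy flux}

\subsection{Stationary flows: the whole tensor}

For $\chi U=\partial_t$, equations (\ref{key}) and (\ref{hom}) yield, in any
comoving coordinates,
\begin{equation}
\partial_k\left(\sqrt{-g}\,\tau^k_{\ 0}\right)
=\tfrac12\sqrt{-g}\,\tau^{ik}\dot g_{ik}.
\label{coord}
\end{equation}
Suppose that $\dot g_{ik}=0$ in a coordinate box. Consider the metrics
$g_{ik}+s\,\xi_{ik}$, where $s$ is small and $\xi_{ik}$ has compact support in
the box. We keep $A$, $\psi$ and the flow lines unchanged, and mark the
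perturbed quantities by the subscript $s$.

By locality $\tau_s^{ik}=\tau^{ik}$ outside the support of $\xi_{ik}$. Subtract
equation (\ref{coord}) for $s=0$ from the same equation for $s\ne0$, and
integrate over the box. The left-hand side gives zero, so that
\[
s\int d^4x\sqrt{-g_s}\;\tau_s^{ik}\,\dot\xi_{ik}=0 .
\]
We divide by $s$ and let $s\to0$. Since $\xi_{ik}$ is arbitrary,
\begin{equation}
\partial_t\left(\sqrt{-g}\,\tau^{ik}\right)=0
\label{const}
\end{equation}
on the stationary background, for every potential $A$.

Now take any point of the box, with time coordinate $t_0$. Replace $A$ by
$\varrho(t)A$, where $\varrho=1$ near $t_0$ and $\varrho=0$ near another
instant $t_1$. This does not change $\tau^{ik}$ at $t_0$, and makes it zero at
$t_1$. By (\ref{const}) it is then zero at $t_0$ as well. We have proved the
following result.

\medskip\noindent{\bf Statement 1.} {\it On a stationary flow every admissible
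tensor coincides with the aether tensor, for all fields $F$ and $\psi$.}

\subsection{Flows with an acceleration potential: the energy flux}

Here the metric is kept fixed, and only the motion of the medium is varied. For
a solution of (\ref{homq}) and any $\chi$, the identity (\ref{key}) reads
\begin{equation}
\nabla_k(\chi q^k)=q^k\left(\nabla_k\chi+\chi DU_k\right).
\label{keyq}
\end{equation}
Let $\chi$ be an acceleration potential of $U$. Then
$\nabla_k\chi+\chi DU_k=U_kD\chi$, and both sides of (\ref{keyq}) vanish.

Let $U_s$ be the unit vector parallel to $U+sv$, where $v$ is orthogonal to $U$
and has compact support. We apply (\ref{keyq}) to the flow $U_s$ with the same
$\chi$. Since $q_s^kU_{sk}=0$, we may subtract $U_{sk}D\chi$ inside the
parentheses, where $D$ refers to the unperturbed flow. The right-hand side is
thus supported within the support of $v$ and equals
\[
s\,q^k\left(\chi Dv_k+\chi v^m\nabla_mU_k-v_kD\chi\right)+O(s^2).
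\]
The left-hand side is the divergence of the compactly supported vector
$\chi(q_s^k-q^k)$. Hence the coefficient of $s$ has zero integral for every
$v$. Integration by parts gives
\begin{equation}
\Delta^m_kDq^k+(\Theta+2D\ln\chi)\,q^m-q^k\Delta^{ml}\nabla_lU_k=0 .
\label{ode}
\end{equation}
This is a homogeneous linear ordinary differential equation along the flow
lines, and it holds for every $A$. If $\vv q$ vanishes at one point of a flow
line, it vanishes along this line. The replacement $A\to\varrho(t)A$ of Section
3.1 therefore gives $\vv q=0$.

\medskip\noindent{\bf Statement 2.} {\it On a flow with an acceleration
potential every admissible flux coincides with the aether flux. It suffices to
impose the balance equation for all flows in one fixed space-time, for
instance, in the Minkowski space-time.}

\subsection{Irrotational flows: free currents are not needed}

The replacement $A\to\varrho A$ creates a free current. For irrotational flows
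it can be avoided. Let $L=\frac14C^{ikmn}F_{ik}F_{mn}$, where $C^{ikmn}$ is any
local expression in $g$, $U$, $\psi$. Let the permittivity and impermeability
tensors be positive definite on the flow considered. We now assume (\ref{homq})
only for local solutions with $J^i=0$.

Choose coordinates with $\vv\theta=0$, and let $\Sigma$ be a small ball in the
hypersurface $t=0$. Take a vector field $\vv\eta$ whose components $\eta^b$ are
independent of $t$ and have compact support in $\Sigma$. Let $U_s$ be the unit
vector parallel to $U+s\,tN\eta$. On $\Sigma$ we have
\[
U_s=U,\qquad \vv a_s=\grad\ln N+s\,\vv\eta .
\]

Given a source-free field for the flow $U$, we solve the source-free Maxwell
equations for $U_s$ with the same inductions $\vv D$, $\vv B$ on $\Sigma$. The
quadratic form $\vv E\cdot\vv D+\vv H\cdot\vv B$ is positive definite, and it
remains so for small $s$. Thus the evolution equations for $(\vv D,\vv B)$ form
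a linear symmetric hyperbolic system. Such a system has a smooth local solution
for smooth data \cite{Friedrichs}. The divergence constraints propagate,
because the divergence of a coordinate curl is zero.

All derivatives of the solution on $\Sigma$ are obtained from the data by
differentiating the equations. Hence $\vv q_s$ on $\Sigma$ is continuous in $s$,
and it equals $\vv q$ outside the support of $\vv\eta$. Since $U_s$ is normal
to $\Sigma$, the operator $\dv$ there is the intrinsic divergence, and
(\ref{homq}) becomes
\[
\dv(N^2\vv q_s)=-2s\,N^2\,\vv\eta\cdot\vv q_s .
\]
Subtract the equation for $s=0$, integrate over $\Sigma$, divide by $s$, and
let $s\to0$. We obtain $\int_\Sigma d^3x\sqrt h\,N^2\vv\eta\cdot\vv q=0$ for all
$\vv\eta$, so that $\vv q=0$.

\medskip\noindent{\bf Statement 3.} {\it In a linear medium of this type, let a
local flux satisfy (\ref{balance}), with the common $W$ and $P^{bc}$, for all
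flows and all source-free fields in one fixed space-time. Then it coincides
with the aether flux for source-free fields on every irrotational flow with
positive permittivity and impermeability.}

\subsection{Arbitrary flows: fluxes with at most three derivatives}

Let $\vv Q+\vv q$ be an admissible flux, and let $\vv q$ contain at most three
derivatives. We first find the polynomials allowed by Statement 2, and then use
(\ref{homq}) once more.

\subsubsection{Choice of variables}

Take any point as the origin and put $N=1$. By adding a linear function of
$x^b$ to $t$ we arrange that $\theta_b(0)=0$. We keep $h_{bc}$, $F_{ik}$, $\psi$
as fixed functions of the coordinates and vary $\theta_b$. Each component of
$\vv q(0)$ is a polynomial in the derivatives of $\theta_b$ at the origin. Its
weight is at most three, if an $n$-th derivative is given the weight $n$.

The spatial derivatives of $\theta_b$, and of its time derivatives, split into
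totally symmetric parts and derivatives of $e^{bcd}\partial_c\theta_d$. The
latter are traceless. We replace them by the traceless parts of the
corresponding derivatives of
\begin{equation}
\Omega^b=e^{bcd}\hp_c\theta_d
=e^{bcd}(\partial_c\theta_d-\theta_c\dot\theta_d)=-2\sqrt h\,\omega^b .
\end{equation}
Since $\theta_b(0)=0$, this change of variables is triangular and preserves the
weights.

Among the new independent variables we single out $\dot\Omega$, of weight two,
and $\ddot\Omega$ and the traceless part $(\partial\dot\Omega)_0$, of weight
three. The rest are denoted by $y$. They are the symmetric parts
$\partial_t^j\partial_{(b_1}\cdots\partial_{b_m}\theta_{c)}$, with $m\ge0$,
together with $\Omega$ and the traceless parts of its purely spatial
derivatives. A component of $\vv q(0)$ has the form
\begin{equation}
R(y)+[c_0+\ell(y)]\cdot\dot\Omega+c_1\cdot\ddot\Omega
+c_2:(\partial\dot\Omega)_0 .
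\label{poly}
\end{equation}
Here $R$ is a polynomial, $c_0$, $c_1$, $c_2$ are constants with $c_2$
traceless, and $\ell$ is linear in the variables of weight one.

\subsubsection{Consequences of Statement 2}

Consider the flows with
\begin{equation}
\theta_b=\frac{\partial_b\sigma+\vartheta_b(x)}{\dot\sigma},
\label{family}
\end{equation}
where $\sigma(t,x)$ equals $t$ plus terms of the second and higher orders, and
$\vartheta_b(0)=0$. For them $u=(d\sigma+\vartheta_b\,dx^b)/\dot\sigma$. Taking
$\sigma$ as the time coordinate, we see that $1/\dot\sigma$ is an acceleration
potential. Thus (\ref{poly}) vanishes on this family.

From $\hp_b\sigma=-\vartheta_b$ and
$[\hp_b,\hp_c]=-e_{bcd}\Omega^d\partial_t$ we get
$\Omega^b=e^{bcd}\partial_c\vartheta_d/\dot\sigma$. With
$\kappa=-\ddot\sigma/\dot\sigma$ it follows that
\begin{equation}
\dot\Omega=\kappa\Omega,\qquad
\ddot\Omega=(\dot\kappa+\kappa^2)\Omega,\qquad
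\partial_b\dot\Omega=\kappa\,\partial_b\Omega+\Omega\,\partial_b\kappa .
\label{subst}
\end{equation}
Differentiation of (\ref{family}) gives
$\partial_b\kappa=\kappa\dot\theta_b-\ddot\theta_b$ at the origin.

The values of $y$, $\kappa$, $\dot\kappa$ at the origin can be prescribed
independently. Indeed, $\kappa$ and $\dot\kappa$ are fixed by $\ddot\sigma$ and
$\dddot\sigma$. An $n$-th derivative of $\theta_b$ equals the same derivative of
$\partial_b\sigma+\vartheta_b$, plus terms containing derivatives of $\sigma$
of order at most $n$ and of $\vartheta_b$ of order less than $n$. Order by
order, we choose the curl of $\vartheta_b$ to fit the spatial derivatives of
$\Omega$, and $\partial_b\sigma$ to fit the symmetric parts.

Substituting (\ref{subst}) into (\ref{poly}), we therefore obtain the zero
polynomial in $y$, $\kappa$, $\dot\kappa$. The coefficient of $\dot\kappa$ gives
$c_1=0$. The product $\kappa(\partial\Omega)_0$ occurs only in the last term,
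so $c_2=0$. What remains gives $R=0$ and $(c_0+\ell)\cdot\Omega=0$. Hence
$c_0=0$, and $\ell$ is the vector product of a constant vector with $\Omega$.
Thus each component of $\vv q(0)$ is linear in $\Omega\times\dot\Omega$. The
origin was arbitrary, so in covariant form
\begin{equation}
\vv q=M\,(\vv\omega\times\mathring{\vv\omega}) .
\label{M}
\end{equation}
The vector product already contains three derivatives. The matrix $M$ therefore
depends only on the undifferentiated fields.

\subsubsection{The last step}

Insert (\ref{M}) into (\ref{homq}) at the origin. Third derivatives of
$\theta_b$ enter only through a non-zero multiple of
${\cal M}^b_{\ c}\,\partial_b\dot\Omega^c$, where ${\cal M}$ is the linear map
$\vv X\mapsto M(\vv\omega\times\vv X)$. The traceless part of
$\partial_b\dot\Omega^c$ can be varied while the lower derivatives are fixed.
So ${\cal M}$ is a multiple of the identity. But ${\cal M}\vv\omega=0$, and
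therefore ${\cal M}=0$ for every $\vv\omega$. This means that $M=0$.

\medskip\noindent{\bf Statement 4.} {\it If an admissible flux differs from the
aether flux by an expression with at most three derivatives, the two coincide
on all flows.}

\medskip
If $L$ contains at most three derivatives, so do $\vv Q$ and $\vv f$. For such
Lagrangians $\vv Q$ is the only admissible flux with at most three derivatives.
In particular, {\it the tetrad tensor is admissible if and only if
$\vv f\equiv0$}, i.e., only when the action does not depend on the velocity and
the two paradigms agree. For Lagrangians of any order, Statement 2 excludes the
tetrad tensor as soon as $\vv f\neq0$ for one configuration with an
acceleration potential.

\subsection{Can these statements be extended?}

\subsubsection{An ambiguity with four derivatives}

For any vector $\vv m$ consider
\begin{equation}
\vv q=\curl\vv m+2\vv a\times\vv m .
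\label{curl}
\end{equation}
For $N=1$ we have $\sqrt h\,q^b=e^{bcd}(\hp_c-2\dot\theta_c)m_d$. Using the
commutator of the operators $\hp_b$ and the identity
$e^{bcd}\hp_c\dot\theta_d=\dot\Omega^b$, we find
\begin{equation}
\dv\vv q+2\vv a\cdot\vv q
=\frac{(\hp_b-2\dot\theta_b)(\sqrt h\,q^b)}{\sqrt h}
=2\omega^b\dot m_b+4\mathring\omega^bm_b .
\label{defect}
\end{equation}
Thus the curl ambiguity passes every test in irrotational flows, including
static gravitational fields. It is detected by vorticity.

Now take
\begin{equation}
\vv m=\vv E^2\,\vv\omega\times\mathring{\vv\omega}.
\label{four}
\end{equation}
Then $\omega^bm_b=\mathring\omega^bm_b=0$. Differentiating the first relation
gives $\omega^b\dot m_b=0$, so (\ref{defect}) vanishes identically. The vector
(\ref{curl}) now contains four derivatives. It is non-zero for a suitable
$\grad\vv E^2$ wherever $\vv\omega\times\mathring{\vv\omega}\ne0$, e.g., at the
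origin for $\vv\theta=x^1dx^2+t\,x^2dx^3$.

\subsubsection{General construction of ambiguities}

Introduce the first-order operators
\[
{\cal D}\chi=(D\chi,\ \grad\chi-\chi\vv a,\ -\chi K),\qquad
{\cal D}_\bot\chi=\grad\chi-\chi\vv a .
\]
By (\ref{key}), equations (\ref{hom}) and (\ref{homq}) are
${\cal D}^\dagger\tau=0$ and ${\cal D}_\bot^\dagger\vv q=0$, where the dagger
denotes the formal adjoint with respect to $\sqrt{-g}\,d^4x$.

Suppose that a local scalar $Z$ and a linear differential operator ${\cal I}$,
both built from $g$ and $U$ with smooth coefficients, satisfy
${\cal I}{\cal D}\chi=Z\chi$ for all $\chi$. Then
${\cal D}^\dagger{\cal I}^\dagger=Z$. For any local expression $v$ we put
\begin{equation}
\tau=Z^2v-{\cal I}^\dagger\left[Z^{-1}{\cal D}^\dagger(Z^2v)\right].
\label{proj}
\end{equation}
The bracket is smooth even where $Z=0$, because ${\cal D}^\dagger$ is of the
first order. Thus $\tau$ is a local expression, and ${\cal D}^\dagger\tau=0$.
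The same construction applies to ${\cal D}_\bot$. Below, products and norms of
forms refer to the positive metric $u\otimes u+h$.

\subsubsection{Non-stationary flows}

The first two components of ${\cal D}\chi$ make up the one-form
$\lambda=d\chi-\chi\vv a$, which satisfies
$d\lambda+\lambda\wedge\vv a=-\chi\,d\vv a$. We can therefore take
\[
{\cal I}{\cal D}\chi=K:(\chi K)
-\langle d\vv a,\ d\lambda+\lambda\wedge\vv a\rangle,\qquad
Z=|K|^2+|d\vv a|^2 .
\]
For $v=(0,0,E^bE^c)$, the pressure part of (\ref{proj}) is
\[
p^{bc}=Z^2E^bE^c-Z\,(\vv E\cdot K\vv E)\,K^{bc}.
\]
Where $Z\ne0$, it is non-zero for any $\vv E\neq0$ such that $E^bE^c$ is not
proportional to $K^{bc}$. Stresses that do no work are familiar from
relativistic hydrodynamics \cite{HLR}. The point here is that an ambiguity
exists at every point where $K\ne0$ or $d\vv a\ne0$.

\subsubsection{Flows without an acceleration potential}

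Put $\vv z={\cal D}_\bot\chi$. Since $\curl\grad\chi=2\vv\omega D\chi$, we have
\[
\curl\vv z-\vv a\times\vv z=2\vv\omega D\chi-\chi\curl\vv a .
\]
Where $\vv\omega\ne0$, we define the one-form
\begin{equation}
\beta=\vv a+\frac{\vv\omega\cdot\curl\vv a}{2\vv\omega^2}\,u .
\label{beta}
\end{equation}
Then
\[
\lambda'\equiv d\chi-\chi\beta
=\vv z+\frac{\vv\omega\cdot(\curl\vv z-\vv a\times\vv z)}{2\vv\omega^2}\,u,
\qquad \chi\,d\beta=-(d\lambda'+\lambda'\wedge\beta).
\]
If $d\beta=0$ near a point, then locally $\beta$ is the differential of the
logarithm of a positive function, and this function satisfies (\ref{pot}).

To treat the points with $d\beta\ne0$, contract the last identity with
$d\beta$. Multiply it by a power $(\vv\omega^2)^n$ so high that all
coefficients become polynomial and vanish at $\vv\omega=0$. This gives
${\cal I}{\cal D}_\bot\chi=Z\chi$ for all flows, with
$Z=(\vv\omega^2)^n|d\beta|^2$. We use (\ref{proj}) with
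$\vv v=(\vv\omega\cdot\vv E)\vv E$.

The resulting $\vv q$ can be non-zero at any point with $Z\ne0$. Indeed, near
this point equation (\ref{homq}) has a solution $\vv q_0$ with
$\vv\omega\cdot\vv q_0>0$: two components can be chosen freely, and the third
obeys a linear ordinary differential equation. Choose
$\vv E=\vv q_0/(Z\sqrt{\vv\omega\cdot\vv q_0})$. Then $Z^2\vv v=\vv q_0$, and
(\ref{proj}) gives $\vv q=\vv q_0\ne0$.

Consequently, if the flux is unique in a region, then $d\beta=0$ wherever
$\vv\omega\ne0$. A potential then exists locally on the set $\vv\omega\ne0$ and
in the interior of the set $\vv\omega=0$. The union of these two sets is open
and dense. Conversely, if a potential exists locally on a dense open set, then
Statement 2 and continuity give uniqueness in the whole region. We arrive at
the complete answer.

\medskip\noindent{\bf Statement 5.} {\it Let a metric and a flow be given in an
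open region.

(a) All admissible tensors coincide there for all $F$, $\psi$ if and only if
the flow is locally stationary.

(b) All admissible fluxes coincide there for all $F$, $\psi$ if and only if the
flow locally has an acceleration potential on a dense open subset.
Equivalently, the one-form (\ref{beta}) is closed wherever $\vv\omega\neq0$.

(c) Statement 4 is false for expressions with four derivatives.

All the ambiguities constructed above are quadratic in the Maxwell tensor.}

\section{Three examples}

We first calculate the flux for any Lagrangian that depends algebraically on
$F_{ik}$, $\nabla_iU_k$, $\psi$ and $\nabla_k\psi$. It is a function of $\vv E$,
$\vv B$, $\vv a$, $\vv\omega$, $K$, $\psi$, $D\psi$ and $\grad\psi$. We vary only
$\theta_b$ and put $\vv\xi=N\delta\vv\theta$. Then $\vv E$, $K$ and $D\psi$ do
not change, while (\ref{d}) and (\ref{F}) give
\begin{gather*}
\delta\vv B=\vv\xi\times\vv E,\qquad
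\delta a_b=-N^{-1}\dot\xi_b,\\
2\delta\vv\omega=-\curl\vv\xi-\vv\xi\times\vv a,\qquad
\delta\grad\psi=-\vv\xi\,D\psi .
\end{gather*}
By the last formula in (\ref{d}), the adjoint of $\curl$ is
$\curl+\,\vv a\times$. Comparing with (\ref{dS}), we obtain
\begin{equation}
\vv Q=\vv E\times\vv H+\mathring{\vv\pi}
-\frac12\left(\curl\vv m+2\vv a\times\vv m\right)
-D\psi\,\frac{\partial L}{\partial\grad\psi},
\label{Q}
\end{equation}
where $\vv H=\partial L/\partial\vv B$, $\vv\pi=\partial L/\partial\vv a$ and
$\vv m=\partial L/\partial\vv\omega$. As a check, the Lagrangian
$\vv a\cdot\vv B-2\vv\omega\cdot\vv E$ corresponds to the exact form
$F\wedge du$. For it (\ref{Q}) gives
$\mathring{\vv B}+\curl\vv E+\vv a\times\vv E$, which is zero by Faraday's law.

\subsection{Isotropic dielectric with an axion field}

For $L=\frac12(\mu^{-1}\vv B^2-\varepsilon\vv E^2)+\phi\,\vv E\cdot\vv B$,
formula (\ref{dS}) gives Abraham's tensor:
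\begin{gather*}
W=\tfrac12(\varepsilon\vv E^2+\mu^{-1}\vv B^2),\qquad
\vv Q=\mu^{-1}\vv E\times\vv B,\\
P^{bc}=Wh^{bc}-\varepsilon E^bE^c-\mu^{-1}B^bB^c .
\end{gather*}
By Statement 1 it is the only admissible tensor, of any derivative order, for a
medium at rest or in uniform rotation. The Abraham force is then a consequence
of the energy balance. An expression without derivatives is determined by its
values for a medium at rest, so Abraham's tensor is also the only admissible
derivative-free tensor on arbitrary flows.

The tetrad flux is $\frac12(\varepsilon\mu+1)\vv Q$ \cite{BA}, and it is not
admissible for $\varepsilon\mu\ne1$. By Statement 3, no non-zero local curl can
be added to the Poynting vector of a medium at rest, even within special
relativity and for source-free fields.

\subsection{Medium sensitive to shear and expansion}

The dynamo-optical model of \cite{BA} has the Lagrangian
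\[
L=\tfrac12(\vv B^2-\vv E^2)
+\tfrac12\left(\gamma\,\vv B\cdot K\vv B-\alpha\,\vv E\cdot K\vv E\right).
\]
Only the first term of (\ref{Q}) survives:
\begin{equation}
\vv Q=\vv E\times(\vv B+\gamma K\vv B).
\label{Qdyn}
\end{equation}
This agrees with the aether flux found there. We now know that it is the only
admissible flux on flows with an acceleration potential, and the only
admissible flux with at most three derivatives on any flow. The tetrad flux,
with its additional terms containing $\alpha$ and the gradients of the fields,
violates (\ref{balance}) unless $\alpha=\gamma=0$.

\subsection{Medium sensitive to acceleration and vorticity}

Consider the spontaneous polarization and magnetization introduced in
\cite{BL}:
\[
L=\tfrac12(\vv B^2-\vv E^2)+b_1\,\vv a\cdot\vv E+b_2\,\vv\omega\cdot\vv B .
\]
For a medium at rest in flat space-time, (\ref{Q}) gives
\begin{equation}
\vv Q=\vv E\times\vv B+b_1\dot{\vv E}-\tfrac12b_2\curl\vv B .
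\end{equation}
If $b_1=0$, the Maxwell equations, the energy density and the pressure tensor
of this medium at rest are those of the vacuum. The flux nevertheless contains
a curl, and by Statement 1 this curl cannot be dropped. It is fixed by the way
in which the medium would respond to rotation.

\section{Discussion}

Why is one scalar equation sufficient? For a medium at rest only $\dv\vv Q$
enters (\ref{balance}). If the acceleration is a gradient, the term
$2\vv a\cdot\vv Q$ can still be absorbed into a divergence. For a general
acceleration this is impossible, and the energy exchanged with the medium
measures the flux itself. Similarly, small time-dependent changes of $N$ and
$h_{bc}$ measure the energy density and the pressure.

The scope of the results should be kept in mind. First, they concern symmetric
tensors. Without symmetry one could add $U^i\nabla_lX^{kl}$ with any
skew-symmetric $X^{kl}$. Second, the division of the total tensor between field
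and matter is specified by the work on the right-hand side of (\ref{balance}).
The vacuum-form tensor advocated in \cite{SW} counts the work on bound currents
too, and thus belongs to a different division. We do not decide between such
divisions. However, Statements 1, 2, 4 and 5 use only the homogeneous equation
(\ref{hom}), so they apply to any division in which one local solution is
known. Third, we have removed the need for free currents only in the setting of
Statement 3.

Finally, consider the cosmological application proposed in \cite{BA}. For the
Hubble flow $K_{bc}=H(t)h_{bc}$, and (\ref{Qdyn}) differs from
$\vv E\times\vv B$ by the factor $1+\gamma H(t)$. This flow is irrotational.
When $1+\alpha H$ and $1+\gamma H$ are positive, Statement 3 shows that no other
local flux is compatible with the common energy density and pressure of the
radiation. The factor is therefore a definite prediction of the model, and it
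does not depend on a choice of paradigm.

\end{document}
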